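\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{D_\xi^\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic traveling waves by shooting]{A short proof of the existence and uniqueness of asymptotic traveling waves in a time-fractional bistable equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords.} Caputo derivative, Bistable front, Shooting method, Sliding method}
\thanks{{\em 2020 MSC} Primary 35R11, Secondary 35C07, 45J05}

\begin{abstract}
Kitamachi and Ishii proved that a bistable reaction-diffusion equation with a Caputo time derivative has exactly one asymptotic traveling wave up to translation, and that its profile is strictly increasing.
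We give a short and self-contained proof of their theorem under the same hypotheses.
The profile equation is solved as an initial value problem, truncated so that all solutions are monotone, and the speed is selected by the intermediate value theorem.
Uniqueness follows from one comparison argument, which does not require the profiles to be monotone.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns fronts of the equation
\begin{equation}\label{eq:problem}
    \partial_t^\alpha u=u_{xx}+f(u)\qquad(t>0,\ x\in\R),
\end{equation}
in which $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$.
The reaction term $f\in C^1(\R)$ is bistable and unbalanced, in the sense that for some $a\in(0,1)$,
\begin{equation}\label{N}\tag{N}
\begin{gathered}
    f(0)=f(a)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,\qquad \int_0^1f(u)\,du>0,\\
    f\ge0\text{ on }(-\infty,0),\quad f<0\text{ on }(0,a),\quad
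    f>0\text{ on }(a,1),\quad f\le0\text{ on }(1,\infty).
\end{gathered}
\end{equation}

When $\alpha=1$, the traveling front from $0$ to $1$ is classically found by shooting in the phase plane; see Fife and McLeod~\cite{FM77}.
When $\alpha<1$, the Caputo derivative remembers the initial time, and the ansatz $u=\phi(x+ct)$ gives an autonomous equation for $\phi$ only in the formal limit $t\to+\infty$.
Ishii~\cite{Ishii25} calls the solutions of this limiting equation asymptotic traveling waves.
Nec, Volpert and Nepomnyashchy~\cite{NVN10} studied them for a piecewise linear nonlinearity and for a nearly balanced cubic one.

Several existence theories for nonlocal bistable fronts come close to this problem.
Chen~\cite{Chen97} constructs fronts from the associated evolution equation.
Mielke and Reichelt~\cite{MR24} use his theorem to treat integrable memory kernels with finite first moment, and Bouin and Coville~\cite{BC25} treat symmetric L\'evy measures.
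The measure that arises from \eqref{eq:problem}, however, is one-sided and has infinite mass and infinite first moment.

The general case \eqref{N} was settled by Kitamachi and Ishii~\cite{KI26}, whose proof is the only one known to us.
They deform a balanced nonlinearity into $f$ and follow the front along the deformation.
This requires a solvability theory at the stationary front, a Fredholm analysis of the linearization at a moving front, two applications of the implicit function theorem, and a compactness argument.
Monotonicity and uniqueness come from two further sliding arguments.

Our purpose is to show that none of this linear theory is needed.
The tools below are the contraction principle, the intermediate value theorem, Gronwall's inequality, dominated convergence and the Arzel\`a--Ascoli theorem.
No result from \cite{KI26}, and no existence theorem for fronts, is used.

The theorem and the ideas of the proof are stated in Section~\ref{sec:main}.
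Section~\ref{sec:pre} contains the facts we need about the fractional derivative.
Strict monotonicity and uniqueness are proved in Section~\ref{sec:uni}, and existence in Section~\ref{sec:ex}.
Section~\ref{sec:dis} comments on the scope of the method.

\section{Main result}\label{sec:main}

We use the notion of wave from \cite{Ishii25,KI26}.

\begin{definition}
An asymptotic traveling wave of Equation~\eqref{eq:problem} is a pair $(c,\phi)\in(0,+\infty)\times C^2(\R)$ such that
\[
    \frac{c^\alpha}{\Gamma(1-\alpha)}\int_0^{+\infty}\frac{\phi'(\xi-s)}{s^\alpha}\,ds
    =\phi''(\xi)+f(\phi(\xi))\qquad(\xi\in\R).
\]
\end{definition}

The waves of interest join the two stable states:
\begin{equation}\label{B}\tag{B}
    \phi(-\infty)=0,\qquad \phi(+\infty)=1.
\end{equation}
Let $C_b^2(\R)$ be the space of $C^2$ functions that are bounded together with their first two derivatives.

\begin{theorem}[{\cite[Theorem~2.2]{KI26}}]\label{thm:main}
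Let $\alpha\in(0,1)$ and assume \eqref{N}.
Then Equation~\eqref{eq:problem} has an asymptotic traveling wave $(c,\phi)$ satisfying \eqref{B}, with $\phi\in C_b^2(\R)$ and $\phi'>0$.
Every asymptotic traveling wave satisfying \eqref{B} has the form $(c,\phi(\cdot+h))$ for some $h\in\R$.
\end{theorem}

The existence proof rests on the fact that the nonlocal term only involves the values of $\phi$ to the left of $\xi$.
We can therefore start at $0$ with a small slope and integrate forward.
The usual difficulty in shooting is to control trajectories that turn back.
We avoid it by replacing $v'=p$ with $v'=\max\{p,0\}$, so that every trajectory is monotone.
The intermediate value theorem gives a speed for which the trajectory equals $1$ at a prescribed distant point, and for that speed the truncation is inactive.

For uniqueness, we maximize $x-y$ over the pairs $(x,y)$ with $\phi_2(y)\ge\phi_1(x)+\eps$.
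At a maximizer, $\phi_2(y)$ dominates all earlier values of $\phi_2$.
This gives the sign needed to compare the speeds, with no prior knowledge that either profile is monotone.

These arguments draw on earlier work.
The closest use of shooting is by Achleitner, Cuesta and Diez-Izagirre~\cite{ACD24}, for the equation $\tau\phi''+\D\phi=h(\phi)$ with $\tau>0$ and a cubic $h$, where $\D$ is defined below.
There the two derivatives have the opposite relative sign to ours, and the proof linearizes at the equilibria and classifies the trajectories.
Solving on long intervals and passing to a normalized limit is the scheme of Berestycki, Nicolaenko and Scheurer~\cite{BNS85}.
Our comparison argument is a form of the sliding method~\cite{BN91}, which \cite{KI26} also uses.
It combines the small vertical shift familiar from \cite{FM77,Chen97} with a doubling of variables, as in the theory of viscosity solutions~\cite{CIL92}.

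Following \cite{KI26}, we put $\theta:=c^\alpha$ and
\[
    \D w(\xi):=\int_0^{+\infty}k(s)\,w'(\xi-s)\,ds,
    \qquad k(s):=\frac{s^{-\alpha}}{\Gamma(1-\alpha)},
\]
so that the profile equation reads
\begin{equation}\label{eq:atw}
    \phi''=\theta\D\phi-f(\phi)\qquad\text{in }\R.
\end{equation}
Throughout, $M:=\max_{[0,1]}|f|$ and $L:=\max_{[0,1]}|f'|$.

\section{Preliminaries}\label{sec:pre}

Let $\nu(ds):=-k'(s)\,ds$.
This measure has a positive density on $(0,+\infty)$, and $\min\{s,1\}$ is $\nu$-integrable.
If $w$ is bounded and locally Lipschitz on $(-\infty,\xi]$, integration by parts gives the classical Marchaud formula
\begin{equation}\label{eq:marchaud}
    \D w(\xi)=\int_0^{+\infty}\bigl(w(\xi)-w(\xi-s)\bigr)\,\nu(ds).
\end{equation}
The boundary terms vanish because $sk(s)\to0$ as $s\to0$ and $k(s)\to0$ as $s\to+\infty$.
In particular, the integral defining $\D w(\xi)$ converges, at least as an improper integral.

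If $w$ vanishes on $(-\infty,0]$ and is $C^1$ on $[0,R]$, then $\D w$ is continuous on $[0,R]$, and the definition gives
\begin{equation}\label{eq:volterra}
    |w(\xi)|+|\D w(\xi)|\le C_R\max_{[0,\xi]}|w'|\quad(0\le\xi\le R),
    \qquad C_R:=R+\int_0^Rk(s)\,ds.
\end{equation}

We need one strong maximum principle.
It is a simpler variant of \cite[Lemma~3.4]{KI26} and is proved along the same lines.

\begin{lemma}\label{lem:smp}
Let $\theta>0$, and let $w\in C^2(\R)$ be bounded and nonnegative, with $|w''-\theta\D w|\le Lw$.
If $w$ has a zero, then $w\equiv0$.
\end{lemma}

\begin{proof}
We may assume that $w(0)=0$.
Since this is a minimum,
\[
    0\le w''(0)=\theta\D w(0)=-\theta\int_0^{+\infty}w(-s)\,\nu(ds).
\]
Hence $w=0$ on $(-\infty,0]$.
By \eqref{eq:volterra}, the function $m(\xi):=\max_{[0,\xi]}|w'|$ satisfies $m(\xi)\le(\theta+L)C_R\int_0^\xi m(s)\,ds$ on each interval $[0,R]$.
Gronwall's inequality gives $m\equiv0$.
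\end{proof}

\section{Monotonicity and uniqueness of the profile}\label{sec:uni}

In this section, a \emph{wave} is a pair $(\theta,\phi)\in(0,+\infty)\times C^2(\R)$ satisfying \eqref{eq:atw} and \eqref{B}.

\begin{lemma}\label{lem:range}
Every wave satisfies $0\le\phi\le1$.
\end{lemma}

\begin{proof}
If $\sup\phi>1$, the supremum is attained by \eqref{B}.
At a maximum point we have $\phi''\le0$, $f(\phi)\le0$ and, by \eqref{eq:marchaud} and \eqref{B}, $\D\phi>0$.
This contradicts \eqref{eq:atw}.
A negative minimum is excluded in the same way.
\end{proof}

The wave constructed in Section~\ref{sec:ex} will be nondecreasing, so the next statement is all we need about monotonicity.

\begin{proposition}\label{prop:strict}
If $(\theta,\phi)$ is a wave with $\phi\in C_b^2(\R)$ and $\phi'\ge0$, then $\phi'>0$.
\end{proposition}

\begin{proof}
Since $|\phi'(\xi)-\phi'(\xi-s)|\le C\min\{s,1\}$, we can differentiate \eqref{eq:marchaud} under the integral sign.
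Thus $\D\phi\in C^1(\R)$ and $(\D\phi)'=\D(\phi')$.
By \eqref{eq:atw}, $w:=\phi'$ is of class $C^2$ and satisfies $w''-\theta\D w=-f'(\phi)w$.
As $w\not\equiv0$, Lemma~\ref{lem:smp} gives $w>0$.
\end{proof}

\begin{proposition}\label{prop:uni}
If $(\theta_1,\phi_1)$ and $(\theta_2,\phi_2)$ are waves, then $\theta_1=\theta_2$ and $\phi_2$ is a translate of $\phi_1$.
\end{proposition}

\begin{proof}
We may assume that $\theta_1\le\theta_2$.
For $\eps\ge0$, call $(x,y)\in\R^2$ an \emph{$\eps$-contact} if
\begin{equation}\label{eq:contact}
    \phi_2(y)=\phi_1(x)+\eps>0
    \quad\text{and}\quad
    \phi_2(y+s)\le\phi_1(x+t)+\eps\ \text{ whenever }s\le t.
\end{equation}

\emph{Step 1: the equation at a contact.}
Given an $\eps$-contact, put $w(s):=\phi_1(x+s)+\eps-\phi_2(y+s)$.
Subtracting the two profile equations gives
\begin{equation}\label{eq:key}
    f(\phi_2(y))-f(\phi_1(x))=w''(0)-\theta_1\D w(0)+(\theta_2-\theta_1)\D\phi_2(y).
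\end{equation}
The choice $s=t$ in \eqref{eq:contact} shows that $w\ge0=w(0)$, so $w''(0)\ge0$ and $\D w(0)\le0$.
The choice $t=0$ shows that $\phi_2\le\phi_2(y)$ on $(-\infty,y]$.
Since $\phi_2(y)>0=\phi_2(-\infty)$, formula \eqref{eq:marchaud} gives $\D\phi_2(y)>0$.
Hence each of the three terms on the right of \eqref{eq:key} is nonnegative.

\emph{Step 2: $\eps$-contacts exist for $0<\eps<1$.}
The set $S:=\{(x,y):\phi_2(y)\ge\phi_1(x)+\eps\}$ is closed, and it is nonempty by \eqref{B}.
On $S$, Lemma~\ref{lem:range} gives $\phi_1(x)\le1-\eps$ and $\phi_2(y)\ge\eps$, so $x$ is bounded above and $y$ is bounded below.
Therefore $x-y$ attains its maximum over $S$ at some point $(x_\eps,y_\eps)$.
By maximality, $(x_\eps+t,y_\eps+s)\notin S$ for $s<t$.
This gives the last inequality in \eqref{eq:contact} for $s<t$, and then for $s\le t$ by continuity.
Taking $s=t=0$ and using $(x_\eps,y_\eps)\in S$, we see that $(x_\eps,y_\eps)$ is an $\eps$-contact.

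\emph{Step 3: the limit $\eps\to0$.}
Choose $\eta\in(0,1/2)$ such that $f$ is strictly decreasing on $[0,2\eta]$ and on $[1-2\eta,1]$, and let $0<\eps<\eta$.
The numbers $\phi_1(x_\eps)<\phi_2(y_\eps)$ lie in $[0,1]$ and differ by $\eps$.
By Step~1, $f(\phi_1(x_\eps))\le f(\phi_2(y_\eps))$, so neither of the two intervals contains both numbers.
It follows that
\[
    \eta<\phi_1(x_\eps)<\phi_2(y_\eps)<1-\eta.
\]
By \eqref{B}, $(x_\eps,y_\eps)$ stays bounded as $\eps\to0$, and any limit point $(x,y)$ is a $0$-contact.

At this contact the left side of \eqref{eq:key} is zero.
Since $\D\phi_2(y)>0$, we obtain $\theta_1=\theta_2$.
Then $w=\phi_1(x+\cdot)-\phi_2(y+\cdot)\ge0$ satisfies $|w''-\theta_1\D w|\le Lw$ on $\R$ and $w(0)=0$.
Lemma~\ref{lem:smp} gives $w\equiv0$.
\end{proof}

\section{Existence of a monotone wave}\label{sec:ex}

Let $g:=f$ on $[0,1]$ and $g:=0$ elsewhere.
Then $|g|\le M$, and $g$ is Lipschitz with constant $L$.
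The primitive $F(u):=\int_0^ug(r)\,dr$ is strictly decreasing on $[0,a]$, and $F(1)>0$.
Define
\[
    T:=\frac{1}{\sqrt{-2F(a/2)}},\qquad \Theta:=\frac{2(M+2)}{a\,k(T+1)}.
\]

\subsection{Shooting on a bounded interval}

We first solve the profile equation on $[0,2n]$, starting from rest with a kink of size $1/n$.

\begin{lemma}\label{lem:shoot}
Let $n$ be a positive integer with $2n^2F(1)>1$.
There exist $\theta_n\in(0,\Theta)$, $\xi_n\in(0,n)$ and a nondecreasing function $v_n:(-\infty,2n]\to[0,1]$, which vanishes on $(-\infty,0]$ and is $C^2$ on $[0,2n]$, such that
\begin{gather}
    v_n''=\theta_n\D v_n-f(v_n)\ \text{ on }[0,2n],\qquad v_n'(0+)=1/n,\label{eq:vn}\\
    v_n(\xi_n)=a,\qquad v_n(\xi_n-T)\le a/2.\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
Write $p^+:=\max\{p,0\}$.
For $\theta\in[0,\Theta]$, consider the problem
\begin{equation}\label{eq:ivp}
\begin{cases}
    v'=p^+,\quad p'=\theta\D v-g(v)&\text{on }[0,2n],\\
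    v=0\ \text{ on }(-\infty,0],\quad p(0)=1/n.
\end{cases}
\end{equation}

\emph{Step 1: solvability.}
A function $p\in C[0,2n]$ determines $v$ through $v(\xi)=\int_0^\xi p^+(s)\,ds$, and \eqref{eq:ivp} is the fixed point equation
\[
    p(\xi)=\frac1n+\int_0^\xi\bigl(\theta\D v(s)-g(v(s))\bigr)\,ds.
\]
By \eqref{eq:volterra}, replacing $p$ with $\tilde p$ changes the integrand by at most $C\max_{[0,s]}|p-\tilde p|$, where $C:=(\Theta+L)C_{2n}$.
The right side is therefore a contraction with constant $1/2$ for the norm $\max_\xi e^{-2C\xi}|p(\xi)|$, and it is continuous in $\theta$.
Hence \eqref{eq:ivp} has a unique solution, with $p\in C^1[0,2n]$, and $v(2n)$ depends continuously on $\theta$.
By construction $v'\ge0$, and so $\D v\ge0$.

\emph{Step 2: passage through the level $a$.}
The energy $E:=\frac12(p^+)^2+F(v)$ satisfies $E'=\theta v'\D v\ge0$.
Thus
\begin{equation}\label{eq:energy}
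    (v')^2\ge n^{-2}-2F(v)\ \text{ on }[0,2n],\quad\text{with equality if }\theta=0.
\end{equation}
Consequently $v'\ge1/n$ while $v\le a$, and $v'\ge1/T$ while $a/2\le v\le a$.
The first bound shows that $v(\xi_*)=a$ at some $\xi_*\in(0,n)$, with $p(\xi_*)>0$.
The second shows that $v(\xi_*-T)\le a/2$.

\emph{Step 3: choice of $\theta$.}
If $\theta=0$, then \eqref{eq:energy} gives $F(v)\le1/(2n^2)<F(1)$.
So $v$ never takes the value $1$, and $v(2n)<1$.

If $\theta=\Theta$, then for $\xi\in[\xi_*,\xi_*+1]$ we have
\[
    \D v(\xi)\ge\int_{\xi_*-T}^{\xi_*}k(\xi-s)\,v'(s)\,ds\ge\frac a2\,k(T+1).
\]
By the definition of $\Theta$, this gives $p'\ge2$ on $[\xi_*,\xi_*+1]$.
Hence $v(2n)\ge v(\xi_*+1)\ge a+1>1$.

By the intermediate value theorem, $v(2n)=1$ for some $\theta=\theta_n\in(0,\Theta)$.
We fix this value of $\theta$.
Then $0\le v\le1$, and so $g(v)=f(v)$.

\emph{Step 4: the truncation is inactive.}
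Suppose that the minimum of $p$ over $[0,2n]$ is negative.
Since $p(0)>0$ and $p'(2n)=\theta_n\D v(2n)>0$, the minimum is attained at an interior point $\xi_0$.
Then $v'=0$ on some interval $(\xi_0-r,\xi_0+r)\subset(0,2n)$.
On this interval $g(v)$ is constant, while
\[
    \D v(\xi)=\int_0^{\xi_0-r}k(\xi-s)\,v'(s)\,ds
\]
is strictly decreasing, because $k$ is strictly decreasing and $v'>0$ near $0$.
So $p$ is strictly concave near its minimum point, which is impossible.

Therefore $p\ge0$ and $v'=p$, and we can take $v_n:=v$ and $\xi_n:=\xi_*$.
\end{proof}

\subsection{The limit of long intervals}

\begin{proposition}\label{prop:ex}
There exist $\theta\in(0,\Theta]$ and a nondecreasing $\phi\in C_b^2(\R)$ satisfying \eqref{eq:atw} and \eqref{B}.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.}
By \eqref{eq:vn}, $v_n''\ge-M$ on $[0,2n]$.
Hence $1\ge v_n(\xi+1)-v_n(\xi)\ge v_n'(\xi)-M/2$ for $0\le\xi\le2n-1$.
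The translates $\phi_n:=v_n(\cdot+\xi_n)$ therefore satisfy
\begin{equation}\label{eq:dom}
    0\le\phi_n(\xi)-\phi_n(\xi-s)\le(M+1)\min\{s,1\}\qquad(\xi\le n-1,\ s>0).
\end{equation}
By the Arzel\`a--Ascoli theorem, along a subsequence we have $\theta_n\to\theta\in[0,\Theta]$ and $\phi_n\to\phi$ locally uniformly on $\R$.
The limit takes values in $[0,1]$ and satisfies \eqref{eq:dom} for all $\xi\in\R$.
By \eqref{eq:norm}, $\phi(0)=a$ and $\phi(-T)\le a/2$.

In view of \eqref{eq:dom}, dominated convergence applies to \eqref{eq:marchaud}.
It shows that $\D\phi_n\to\D\phi$ pointwise and boundedly, and that $\D\phi$ is bounded and continuous.
It also shows that $\D\phi(\pm\infty)=0$, because $\phi$ has finite limits at $\pm\infty$.

\emph{Step 2: the equation.}
To the left of $-\xi_n$, the functions $\phi_n$, $\D\phi_n$ and $f(\phi_n)$ vanish.
At $-\xi_n$, the derivative $\phi_n'$ jumps by $1/n$.
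Thus, for $\chi\in C_c^\infty(\R)$ and all large $n$, \eqref{eq:vn} gives
\[
    \int\phi_n\chi''\,d\xi=\int\bigl(\theta_n\D\phi_n-f(\phi_n)\bigr)\chi\,d\xi+\frac{\chi(-\xi_n)}{n}.
\]
In the limit, \eqref{eq:atw} holds in the sense of distributions.
Its right side is bounded and continuous, and $\phi$ is bounded and Lipschitz.
Hence $\phi\in C_b^2(\R)$, and \eqref{eq:atw} holds classically.

\emph{Step 3: the end states and the sign of $\theta$.}
As $\xi\to\pm\infty$, $\phi''$ tends to $-f(\phi(\pm\infty))$.
These limits are zero because $\phi'$ is bounded.
Since $\phi(-T)\le a/2$ and $\phi(0)=a$, it follows that $\phi(-\infty)=0$ and $\phi(+\infty)\in\{a,1\}$.
If $\phi(+\infty)=a$, then $f(\phi)\le0$ and $\D\phi\ge0$ everywhere.
Then $\phi$ is convex and bounded on $\R$, hence constant, which is false.
This proves \eqref{B}.

Finally, if $\theta=0$, then $\frac12(\phi')^2+F(\phi)$ is constant.
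Since $\phi$ is bounded, $\phi'$ tends to $0$ along some sequence in each direction.
This gives $F(1)=F(0)=0$, contrary to \eqref{N}.
Hence $\theta>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $(\theta,\phi)$ from Proposition~\ref{prop:ex} and set $c:=\theta^{1/\alpha}$.
Then $(c,\phi)$ is an asymptotic traveling wave satisfying \eqref{B}, and $\phi\in C_b^2(\R)$.
Proposition~\ref{prop:strict} gives $\phi'>0$.
By Proposition~\ref{prop:uni}, any other such wave has the same speed and a translate of $\phi$ as its profile.
\qed

\section{Concluding remarks}\label{sec:dis}

The construction gives the explicit bound $c^\alpha\le\Theta$.
It also uses very little about the kernel: only that $k\in C^1(0,+\infty)$ is integrable near $0$, with $k'<0$ and $k(+\infty)=0$.
For every such kernel, the same proof shows that \eqref{eq:atw} and \eqref{B} have a solution with $\theta>0$ and $\phi'>0$, and that it is the only solution with $\theta>0$ up to translation.

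The continuation method of \cite{KI26} yields information beyond Theorem~\ref{thm:main}.
It shows that the wave depends differentiably on a deformation parameter, which is the basis of the speed asymptotics near the balanced case obtained there.
We have not reproved those results.
Nor do we address the conjecture in \cite{KI26} that suitable solutions of Equation~\eqref{eq:problem} converge to the asymptotic traveling wave.

\end{document}
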